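# Fermionic four-loop and all-order terms of the all-plus $gg\to\gamma\gamma$ amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend three colour coefficients of the all-plus $gg\to\gamma\gamma$ amplitude in massless QCD beyond three loops. At four loops we obtain the terms $n_f^2n_f^{V_2}C_F$, $n_f(n_f^V)^2C_F$ and $n_f(n_f^V)^2C_A$ at any scattering angle, as harmonic polylogarithms of weight up to four. At every higher order, the corresponding terms are generated by a function given in closed form and one explicit four-dimensional integral. For all-plus light-by-light scattering, this gives the leading-$n_f$ QCD term to all loops and the leading-$N_f$ QED term at four loops.

## 1. Introduction

Gluon fusion into two photons interferes with the Higgs signal at the LHC and can be used to constrain the Higgs width [1]. Its massless QCD amplitude was computed at two loops in Ref. [2] and at three loops in Refs. [3,4]. Light-by-light scattering has reached the same orders [5,6]. At four loops, a large set of planar integrals is now available [7], but to our knowledge no colour coefficient of either amplitude is known.

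Here we compute the four-loop successors of the all-plus coefficients $\Delta_4$, $\Delta_6$ and $\Delta_7$ of Ref. [4], including their non-planar diagrams, and we give a representation valid at all orders. The other four-loop colour structures and helicities are not computed.

We combine the standard generating function for bubble chains [8] with propagators in a self-dual background [9]. Such propagators appear in Mahlon's one-loop calculation [10], as double-off-shell currents, and in two-loop work on constant fields [11]. The one-loop amplitude with two off-shell vectors is known [12], and we rederive it in a form suited to further integration.

## 2. Computation

We use the conventions of Ref. [3]: $s=(p_1+p_2)^2$, $t=(p_1+p_3)^2$, $u=-s-t$, $x=-t/s$, $n_f^{V_2}=\sum Q_f^2$ and $n_f^V=\sum Q_f$. A bar denotes the complement, as in $\bar x=1-x$. The spinor-stripped amplitude is $\sum_L(\alpha_s/2\pi)^Lf^{(L)}$, with $f^{(1)}=2n_f^{V_2}$. Both UV and IR poles are subtracted minimally. For the structures considered here, the IR factor just cancels the renormalization of the overall $\alpha_s$.

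### Colour structures

Take an $L$-loop diagram with $L-1$ quark loops and shrink each quark loop to a vertex. A one-loop graph remains.

If the photons sit on different quark loops, Furry's theorem requires at least three gluons on each. The graph is then two boxes joined by two bubble chains, with colour factor $d^{acd}d^{bcd}\propto8C_F-3C_A$. If the photons sit on the same loop, the $C_F$ term is the abelian one. It consists of one loop with a single chain, and of two boxes joined in the $s$ channel.

Each bubble supplies a factor $\frac{n_f}{3}[\ln(q^2/\mu^2)-\frac53]$, where $q$ is the Euclidean gluon momentum. We generate these factors by inserting $(e^{5/3}\mu^2/q^2)^\nu$ in each chain:

$$
\begin{aligned}
f^{(L)}\supset{}&\Big(\frac{n_f}{3}\Big)^{L-2}n_f^{V_2}C_F\,(-\partial_\nu)^{L-2}\mathcal C\\
&+\Big(\frac{n_f}{3}\Big)^{L-3}\sum_{i+j=L-3}(-\partial_\nu)^i(-\partial_{\nu'})^j
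\Big[n_fn_f^{V_2}C_F\,\mathcal I_s+(n_f^V)^2\big(2C_F-\tfrac34C_A\big)(\mathcal I_t+\mathcal I_u)\Big],
\end{aligned}\tag{1}
$$

evaluated at $\nu=\nu'=0$. In one-flavour QED, $\frac{\alpha}{4\pi}\mathcal C(\nu)$ and $(\frac{\alpha}{2\pi})^2\mathcal I_s(\nu,\nu')$ are the one-chain and two-chain graphs divided by the one-loop amplitude. Both are finite, so we work in four dimensions.

We write vectors as $2\times2$ matrices whose determinant is the Euclidean square. In units $-s=1$ we take

$$
p_1=\mathrm{diag}(1,0),\quad p_2=\mathrm{diag}(0,1),\quad p_{3,4}=-\lambda_{3,4}\lambda_{3,4}^T,\quad
\lambda_3=(\sqrt{\bar x},\sqrt x)^T,\quad\lambda_4=(-\sqrt x,\sqrt{\bar x})^T .
$$

Primed quantities refer to legs 3, 4 and to the basis $\lambda_3,\lambda_4$. We also write $[m,n]=m_1n_2-m_2n_1$.

### The propagator

Let $z=y-y'$ have rows $\mathbf z_0,\mathbf z_1$, and let $\partial_0,\partial_1$ be the corresponding gradients in $y$. Positive-helicity waves give covariant derivatives $\partial_0$ and $\partial_1+\mathcal A$, where

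$$
\mathcal A=\sum_j\tilde\lambda_je_j,\qquad e_j\propto\exp[\tilde\lambda_j\cdot(\mathbf y_0+\kappa_j\mathbf y_1)] .
$$

We keep terms at most linear in each wave. Let $E_j$ be the average of $e_j$ on the segment from $y'$ to $y$, and set

$$
\delta_j=e_j(y)-e_j(y'),\qquad W_j=-E_j\,\tilde\lambda_j\cdot\mathbf z_1,\qquad\Psi_j=\prod_{i\ne j}\Big(1+\frac{\delta_i}{\kappa_j-\kappa_i}\Big).
$$

The scalar propagator is

$$
\mathcal G(y,y')=\frac{1+\sum_jW_j\Psi_j}{4\pi^2z^2}.\tag{2}
$$

To verify this, note that $\mathcal D^2=4[\partial_0,\partial_1+\mathcal A-\kappa\partial_0]$ for any $\kappa$. At $\kappa=\kappa_j$, and without wave $j$, the second operator annihilates $\Psi_j$. The Schouten identity gives $(\partial_1-\kappa_j\partial_0)(W_j/z^2)=\delta_j\partial_0(1/z^2)$, and the residue theorem gives $\sum_j\delta_j\Psi_j=\sum_j\delta_j$. Hence $\mathcal D^2\mathcal G\propto[\partial_0,\partial_0(\sum_j\delta_j/z^2)]=0$ for $z\neq0$.

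Now put $\omega_j(\kappa)=\delta_j/(\kappa-\kappa_j)-W_j$, and let $\mathcal L$ be the linear functional with $\mathcal L(1)=1$ and $\mathcal L(\omega_j)=0$. The numerator of Eq. (2) is the straight Wilson line times $\mathcal L\prod_j(1+\omega_j)$. Products reduce by partial fractions:

$$
\omega_i\omega_j=\omega_i(\kappa_j)\,\omega_j+\omega_j(\kappa_i)\,\omega_i+z^2h_{ij},\qquad
h_{ij}=-\tfrac12\phi_{ij}E_iE_j,\qquad\phi_{ij}=\frac{F_i^{\mu\nu}F_j^{\mu\nu}}{(p_i+p_j)^2}.
$$

In our frame, $\omega_1(\kappa_2)$, $\omega_2(\kappa_1)$, $\omega_3(\kappa_4)$, $\omega_4(\kappa_3)$ are proportional to the matrix entries $-z_{12}$, $z_{21}$, $z'_{12}$, $-z'_{21}$. Moreover $z_{12}-z_{21}=z'_{12}-z'_{21}=2z_n$, where $z_n$ is the component normal to the scattering plane. This gives $\mathcal L(\omega_1\omega_2\omega_3\omega_4)=h_{12}h_{34}z^2(z^2-4z_n^2)$. Adding the three equal pairings, we find at fourth order

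$$
\mathcal G(y,y')\mathcal G(y',y)=\frac{\phi_{12}\phi_{34}}{8\pi^4}\Big(1-\frac{z_n^2}{z^2}\Big)E_1E_2E_3E_4 .\tag{3}
$$

### One chain

The two chiral parts of the fermion propagator are covariant derivatives of $\mathcal G$ at its two ends [9]. The Weyl operator is perturbatively invertible, which implies $\mathcal D_y\cdot\mathcal D_{y'}\mathcal G=0$ for $z\ne0$. The trace of the current correlator is therefore proportional to $\partial_y\cdot\partial_{y'}$ of Eq. (3).

After integration by parts, the two-loop effective action is $2e^2$ times the integral of Eq. (3) against the Fourier transform of $(q^2)^{-\nu}$. That transform is proportional to $(z^2)^{\nu-2}$. The $E_j$ do not depend on $z_n$, so one more integration by parts replaces $z_n^2/z^2$ by $1/(4-2\nu)$. Dividing by the one-loop action $-\phi_{12}\phi_{34}/(2\pi^2)$ gives

$$
\mathcal C=-8\,(e^{5/3}\mu^2)^\nu\,\frac{3-2\nu}{4-2\nu}\int_{[0,1]^4}d^4\tau\,(Q^2)^{-\nu},\qquad Q=\sum_j\tau_jp_j .
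$$

Integrating over the largest and smallest $\tau_j$ produces $1/[(3-2\nu)(4-2\nu)]$. Each pair of channels occurs four times, so

$$
\mathcal C=-\frac{8\,(e^{5/3}\mu^2)^\nu}{(2-\nu)^2}\sum_{\rm cyc}\mathcal P(s,t),\qquad
\mathcal P(s,t)=\int_0^1d\alpha\,d\beta\,(-s\alpha\bar\beta-t\bar\alpha\beta-i0)^{-\nu}.\tag{4}
$$

### Two chains

Let $q_1=q=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, $q_2=q+p_1+p_2$ and $v=\tau_1p_1+\tau_2p_2$. Define

$$
A=a+\tau_1,\quad E=d+\tau_2,\quad m=bc,\quad D(\tau_1,\tau_2)=AE-m,\quad\hat a=a+1,\quad\hat d=d+1 .
$$

For row spinors $\xi,\chi$, set $k=\xi q_1$, $r=\chi q_2$, $\tilde k=\xi(q+v)$ and $\tilde r=\chi(q+v)$.

Without the Wilson line, and through second order,

$$
4\pi^2\mathcal D_\mu\mathcal G=\partial_\mu(z^{-2}+h_{12})+\frac{i}{z^2}\int_0^1d\tau\,\tau z^\nu F_{\nu\mu}(y'+\tau z).
$$

We multiply two such propagators and Fourier transform. The box with off-shell polarizations $\xi\otimes k$ and $\chi\otimes r$ is then $\phi_{12}\Pi/(4\pi^2)$, where

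$$
\Pi=\int_0^1 d^2\tau\left\{\frac{[\xi\bar v,r][\tilde r,k]-[\chi v,k][\tilde k,r]}{D}
+\frac{\tau_1\bar\tau_2\,k_2r_1\tilde k_2\tilde r_1+\tau_2\bar\tau_1\,k_1r_2\tilde k_1\tilde r_2}{D^2}\right\}.\tag{5}
$$

Gauge invariance excludes contact terms. The on-shell limit gives the one-loop action used above.

Define $\mathsf T=\xi_1^2\chi_2^2+\xi_2^2\chi_1^2$ and $(\xi_1+\alpha\xi_2)^2(\chi_1+\alpha\chi_2)^2=\sum_j\alpha^{2+j}\mathsf Y_j$. Then

$$
G\equiv\frac{\Pi}{q_1^2q_2^2}=\frac{N}{q_1^2q_2^2}+H,\qquad H=-\mathsf TB+\sum_{j=-2}^2\mathsf Y_jH_j,\tag{6}
$$

with

$$
\begin{gathered}
N=\hat ad\,\xi_2^2\chi_1^2+2c\,\xi_2\chi_2(d\xi_2\chi_1+\hat d\xi_1\chi_2)+2m\,\xi_1\xi_2\chi_1\chi_2-c^2\xi_2^2\chi_2^2+(1\leftrightarrow2),\\
B=\int\frac{d^2\tau}{D},\qquad H_0=-m\partial_mB,\qquad H_1=c\,\partial_aB,\qquad
H_2=c^2\int_0^1d\tau\Big[\frac{\tau}{D(1,\tau)^2}+\frac{\bar\tau}{D(0,\tau)^2}\Big].
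\end{gathered}
$$

The exchange $1\leftrightarrow2$ includes $a\leftrightarrow d$ and $b\leftrightarrow c$, and it defines $H_{-j}$.

The $\xi_2^2\chi_2^2$ component of Eq. (6) follows by integrating by parts in $\tau_1$ and then in $\tau_2$. In the other components, the two integrands for $\Pi$ differ by a polynomial with zero integral plus $\sum_i\partial_{\tau_i}(\tau_i\bar\tau_i\gamma_i/D)$, where:

| component | $\gamma_1$ | $\gamma_2$ |
|---|---|---|
| $\xi_2^2\chi_1^2$ | $dAE$ | $\hat aAE$ |
| $\xi_2^2\chi_1\chi_2$ | $cd(E+\hat d)$ | $cE(A+\hat a)$ |
| $\xi_1\xi_2\chi_1\chi_2$ | $2m(d+\hat d)-\tau_2\bar\tau_2A$ | $2m(a+\hat a)-\tau_1\bar\tau_1E$ |

Sewing two boxes with symmetry factor $1/2$ gives

$$
\mathcal I_s=\Big(\frac{e^{5/3}\mu^2}{-s}\Big)^{\nu+\nu'}I(\nu,\nu'),\qquad
I(\nu,\nu')=\int\frac{d^4q}{\pi^2}\,\frac{G\cdot G'}{(q_1^2)^\nu(q_2^2)^{\nu'}},\tag{7}
$$

with the Feynman prescription. The dot pairs $(\xi\lambda)^2$ with $(\xi\lambda')^2$ to give $[\lambda,\lambda']^2$, and likewise for $\chi$. In particular,

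$$
\sum_{j,j'}\alpha^{2+j}\alpha'^{2+j'}\,\mathsf Y_j\cdot\mathsf Y'_{j'}=\big[\sqrt x(1+\alpha\alpha')+\sqrt{\bar x}(\alpha'-\alpha)\big]^4,
$$

while $\mathsf T\cdot\mathsf Y'_j=\frac13\mathsf Y_0\cdot\mathsf Y_j'$ and $\mathsf T\cdot\mathsf T'=2(x^2+\bar x^2)$. The integral is UV finite because $G=O(q^{-3})$.

Equations (1), (4) and (7) hold at all orders. Since $I$ is symmetric in $\nu,\nu'$, four loops require only $I(\nu,0)=I_0-\nu I_1+O(\nu^2)$. We determine it from its $t$-channel cut and its forward value.

### Reduction to triangles

Write $n_k=k-\nu$ and $\langle X\rangle_\nu=\int d^4q\,(q^2)^{-\nu}X/\pi^2$, with individual terms continued analytically in $\nu$.

Terms containing $N$ or $N'$ are polynomials in $x$. So are those containing the logarithms $\ln q_1^2$ or $\ln q_2^2$ from $H_0$ or $H_0'$. The rest of each $H_j$ is a sum over the corners $p_1$ and $p_2$ of the $\tau$ square. The corner $p_1$ contributes

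$$
H_{\pm j}\to-\int_0^1\frac{d\sigma\,\sigma^{j-1}}{\Gamma(j)}\,\partial_\varepsilon^j\ln(q+v_\pm)^2\Big|_{\varepsilon=0},\qquad
v_+=\begin{pmatrix}1&\varepsilon\\0&\sigma\end{pmatrix},\quad v_-=\begin{pmatrix}\bar\sigma&0\\-\varepsilon&0\end{pmatrix}.\tag{8}
$$

For $j=0$ the weight is $\delta(\sigma)$. We call the terms with index $1,2$ *far*, and those with index $0,-1,-2$ *near*.

To treat $B$, let $\mathcal E=\int_0^1d\tau\,[1/D(1,\tau)+1/D(\tau,1)]$ and $\nabla=\partial_a\partial_d-\partial_b\partial_c$. We have $q\cdot\partial_qB=-\mathcal E$, $\nabla\ln D=1/D$ and $\nabla D^{-1}=-\pi^2\delta^4(q+v)$. Green's identity for $(q^2)^{n_1}B$ then gives

$$
\begin{aligned}
n_1n_2\langle BX\rangle_\nu&=n_1\langle\mathcal EX\rangle_\nu+\langle B\nabla X\rangle_{\nu-1}+\int d^2\tau\,(\tau_1\tau_2)^{n_1}X(-v),\\
n_2\langle BB'\rangle_\nu&=\langle B\mathcal E'\rangle_\nu .
\end{aligned}\tag{9}
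$$

Iterating leaves integrals over the square and one-loop triangles. With $Q=v-v'$ and $w+w_1+w_2=n_2-k_1-k_2$, the triangles are [13]

$$
\Big\langle\frac1{D^{k_1}D'^{k_2}}\Big\rangle_\nu=\int\frac{dw\,dw_1}{(2\pi i)^2}
\frac{(Q^2)^w(v^2)^{w_1}(v'^2)^{w_2}\,\Gamma(-w)\Gamma(2-k_1-k_2-w)}{\Gamma(\nu)\Gamma(n_4-k_1-k_2)}
\prod_{i=1}^2\frac{\Gamma(-w_i)\Gamma(k_i+w_i+w)}{\Gamma(k_i)}.\tag{10}
$$

Logarithms follow by differentiating at $k_i=0$.

This reduction shows that the $t$-channel cut determines $I_k$ up to a rational function. Each triangle has a Feynman denominator that is a positive combination of $-s$ and one of $-t,-u$. In the integrals over the square, $x$ enters only through polynomial factors and $Q^2$. For each ordering of the parameters, $Q^2$ is a positive combination of two of $-s,-t,-u$. Hence, up to rational terms,

$$
I_k=\Phi(t/s)+\Phi(u/s)+\tilde\Phi(t/u),
$$

where $\tilde\Phi$ is symmetric in $t,u$. Each function is cut only along the negative axis, with a discontinuity that is analytic there.

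Suppose such a sum has no $t$-channel cut. Then the discontinuities of $\Phi$ and $\tilde\Phi$ cancel for $x>1$. They are polylogarithms with letters $x$ and $\bar x$, unbranched at both $x=1$ and $x=\infty$, and so they are rational. The resulting logarithms cancel, and the sum is rational.

### The cut

We take $x>1$ and $s<0$. The two corners contribute equally, and we write

$$
n_1n_2^2\,\frac{\mathrm{Im}\,I(\nu,0)}{2\pi}=J_1+\dots+J_5 .
$$

For $v'^2=0$ and $\eta=2v\cdot v'$, the triangle cuts are elementary:

$$
\begin{aligned}
\tfrac1\pi\mathrm{Im}\langle\ln D\ln D'\rangle_\nu&=\theta(\eta-v^2)\,\frac{(v^2)^{n_2}-n_2v^2\eta^{n_1}+n_1\eta^{n_2}}{n_1n_2^2n_3},\\
\tfrac1\pi\mathrm{Im}\langle D^{-1}\ln D'\rangle_\nu&=\theta(\eta-v^2)\,\frac{(v^2)^{n_1}-\eta^{n_1}}{n_1n_2}.
\end{aligned}
$$

Since $\eta$ is linear in $\bar\sigma'$ and $\varepsilon'$, the near operator in Eq. (8) sets $\sigma'=0$ and multiplies by $(\partial_{\varepsilon'}\eta/\partial_{\bar\sigma'}\eta)^{j'}$. The near–near, far–near and $B$–near products give

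$$
\begin{aligned}
J_1&=\frac{n_1}{n_3}x^{n_2}\Big[9x^2-2x-1+\frac{4x}{n_2}+\frac2{n_1n_2}\Big],\\
J_2&=2\bar x\int_0^1d\sigma\,\big[\sigma^{n_2}-n_2\sigma\eta_\sigma^{n_1}+n_1\eta_\sigma^{n_2}\big]\big[12\eta_\sigma-\nu\bar x\sigma(\eta_\sigma^{-2}+2\eta_\sigma^{-1}+3)\big],\\
J_3&=-4n_2\int_{\mathcal R}d^2\tau\,\big[(x\tau_1/\eta-\bar x)^2-2x\bar x\big]\big[\eta^{n_1}-(\tau_1\tau_2)^{n_1}\big].
\end{aligned}
$$

Here $\eta_\sigma=x+\bar x\sigma$, $\eta=x\tau_1+\bar x\tau_2$, and $\mathcal R$ is the part of the unit square with $\eta>\tau_1\tau_2$.

For two far terms, $v^2=\sigma$, $v'^2=\sigma'$ and

$$
Q^2=-x(\bar\sigma\bar\sigma'+\varepsilon\varepsilon')+\sqrt x\sqrt{\bar x}\,(\varepsilon\bar\sigma'-\bar\sigma\varepsilon').
$$

The $\sigma$ integrals in Eq. (10) are then Beta functions. With $\Sigma=w_1+w_2$, the $w_1$ integrals reduce to

$$
\int\frac{dw_1}{2\pi i}\,\frac{\pi^2}{(k+w_1)\sin\pi w_1\sin\pi w_2}=\Gamma(1+\Sigma)\Gamma(-\Sigma)\,[\psi(k+1+\Sigma)-\psi(k)]
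$$

and its large-$k$ limit. Closing the last contour gives sums

$$
\mathcal S_k[g]=\sum_{n\ge k}x^ng(n)-\sum_{n>k}x^{n-\nu}g(n-\nu),
$$

continued from $0<x<1$. Set $\Delta=x-\bar x$, $\varsigma=x^2+\bar x^2$, $\Psi=\psi(n_3)-\psi(1+w)$ and $\Theta=(2w\Psi+1-w/n_2)/(n_2+w)$. The far–far triangles, including those generated by Eq. (9), sum to

$$
\begin{aligned}
J_4={}&\frac{n_2}{n_3}\mathcal S_2\Big[(n_3-w)Z_1+\frac{2(w-1)Z_2(\Psi+1/w)}{n_2+w}\Big]+8\bar x\Delta\,\mathcal S_1\Big[\frac\Psi{n_3}-\Theta\Big]\\
&+4\bar x^2\mathcal S_2\Big[(1-w)(\Psi-\Theta)-\frac{n_2-w}{n_3}\Big]+4\varsigma\,\mathcal S_0\Big[\frac{\Psi-1/n_2}{n_2+w}\Big],\\
Z_1={}&\bar x^2w(w-1)-4\bar x(w-1)+2,\\
Z_2={}&\bar x^2(1+\nu)w(w+3)+4\bar x(n_1-\nu w)-2n_1 .
\end{aligned}
$$

The four terms come from $H_jH'_{j'}$, $BH_1'$, $BH_2'$ and $BB'$, in this order.

The remaining integrals over the square have $Q^2=\bar\tau_1\bar\tau_2-\bar\sigma(x\bar\tau_2+\bar x\bar\tau_1)$ and give

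$$
\begin{aligned}
J_5={}&2\varsigma\int d\sigma\,d^2\tau\,[(\tau_1\tau_2)^{n_1}-\sigma^{n_1}]\,\delta(Q^2)\\
&+\int d\sigma\Big[\frac{8x\bar x\Delta}{\bar\sigma}\partial_x+\frac{4x^2\bar x^2\sigma}{\bar\sigma^2}\partial_x^2\Big]
\int d^2\tau\Big[\frac{(\tau_1\tau_2)^{n_2}-\sigma^{n_2}}{n_3}\delta(Q^2)-n_2(\tau_1\tau_2)^{n_1}\theta(-Q^2)\Big].
\end{aligned}
$$

The condition $Q^2=0$ is linear in $\sigma/\bar\sigma$ and $\tau_i/\bar\tau_i$. Taking the derivatives in these variables, we obtain

$$
\begin{aligned}
J_5={}&4x\bar x^2+2\int_{\mathcal R}d^2\tau\,(\tau_1\tau_2)^{n_1}\Big[\frac{\varsigma}{A'}-2n_2\vartheta(\vartheta+2\Delta)\Big]+\frac{2\varsigma}{n_2}(V-S_{n_2})\\
&+\frac4{n_3}\lim_{\Lambda\to\infty}\Big\{\int_0^{\Lambda/(1+\Lambda)}\frac{d\tau_2}{\tau_2\bar\tau_2}(\tau_1\tau_2)^{n_3}\Big(2\Delta+\frac{x\tau_1}{\bar\tau_1}\Big)+n_1\Delta(\ln\Lambda-S_{n_2})\\
&\qquad\qquad+\bar x(\Lambda-n_2)+x(n_3x-2\Delta)V+n_2x^2(3-2x)\Big\}.
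\end{aligned}
$$

The first term is a boundary contribution at $\tau_1=1$, and the line integral runs along $\tau_1=\bar x\tau_2/(\tau_2-x)$. We have used

$$
\begin{gathered}
S_w=\psi(1+w)-\psi(1),\qquad V=\ln(x-1)+\bar x\int_0^1\frac{d\sigma\,\sigma^{n_2}}{\eta_\sigma},\\
A'=1-\bar x\tau_1-x\tau_2,\qquad\vartheta=\frac{x\bar x(\tau_1-\tau_2)}{A'} .
\end{gathered}
$$

We now expand to first order in $\nu$. Summation by parts in $J_4$ leaves $\sum_{n\ge1}\partial_n(x^n/n)=\mathrm{Li}_2(\bar x)-\zeta_2$ and one integral of this function. The other terms need only partial fractions and dilogarithms.

Write $J_1+J_2+J_4=K_0-\nu K_1$ and $J_3+J_5=M_0-\nu M_1$. With $L_0=\ln x$ and $Y=\ln\frac{x}{x-1}$,

$$
K_0+M_0=-\frac{4x(1+3x)}{3\bar x^2}L_0+\frac43x\bar x\,Y-\frac{16x^2}{3\bar x},
$$

$$
\begin{aligned}
K_1={}&c_5[\mathrm{Li}_3(\bar x)-\zeta_3+x\mathrm{Li}_2(\bar x)]-\frac{20+8x}{3}\mathrm{Li}_2(\bar x)-\frac43(1-x^2)\zeta_2\\
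&+\Big(10+\frac{8x}3+4x^2+4x^3-\frac{2x^2}{\bar x^2}\Big)L_0-8+\frac{28x}9-\frac{20x^2}3-\frac{4x^3}9-\frac{2x^2}{\bar x},\\[4pt]
M_1={}&d_4(x)\mathrm{Li}_2(1/\bar x)-d_4(\bar x)\mathrm{Li}_2(1/x)-\hat c\,\mathrm{Li}_2(\bar x)+c_3L_0^2\\
&+\Big(\frac2{x^2}-\frac1{\bar x^2}-\frac73+\frac{14x}3-2x^2\Big)\zeta_2+\Big(\frac{23x\bar x}9+\frac12-\frac1{x\bar x}\Big)Y\\
&+\Big(\frac1x-\frac{31}{18\bar x^2}+\frac{65}{9\bar x}-5-2x-4x^2-4x^3\Big)L_0+\frac{47}{18\bar x}+\frac{8-59x+60x^2+4x^3}9 .
\end{aligned}
$$

The rational functions $c_i$, $\hat c$ and $d_4$ are listed in Eq. (17). The cuts are

$$
\tfrac2\pi\mathrm{Im}\,I_0=K_0+M_0,\qquad\tfrac2\pi\mathrm{Im}\,I_1=K_1+M_1-2(K_0+M_0).\tag{11}
$$

The missing rational function is symmetric under $x\leftrightarrow\bar x$. Its poles at $x=0,1$ are fixed by the finiteness of the forward limit. As $s\to0$, the standard power counting for the exchange of two vector particles bounds $I_k$ by $|x|$ times logarithms. This fixes all non-constant symmetric polynomials, so only a constant remains.

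### The forward value

At $x=0$ we have $G'=G$, and

$$
\begin{aligned}
N\cdot N={}&2q_1^2q_2^2-2m(q_1^2+q_2^2),\\
N\cdot H={}&(1-q_1^2-q_2^2-2m)B+(q_1^2+q_2^2+6m-1)H_0\\
&-2b(a+\hat a)H_1-2c(d+\hat d)H_{-1}-b^2H_2-c^2H_{-2},\\
H\cdot H={}&2B^2-4BH_0+6H_0^2-8H_1H_{-1}+2H_2H_{-2}.
\end{aligned}
$$

Against any function of $q_1^2$ and $q_2^2$, integration by parts in the polar angle allows the replacement

$$
6mB\to[(a-d)^2+4m]B-(a-d)^2H_0-m(a-d)(\partial_a-\partial_d)B,
$$

where $(a-d)^2+4m=1-2q_1^2-2q_2^2+(q_1^2-q_2^2)^2$. We also use Eq. (9) and integrate by parts with the scalings $a\partial_a+m\partial_m$ and $d\partial_d+m\partial_m$. Everything then reduces to Gamma functions, the edge triangles of Eq. (10), and $\beta(\nu)=\langle B/q_2^2\rangle_\nu$. The Gegenbauer expansion of the last integral gives

$$
\begin{aligned}
\beta(\nu)&=\frac1{n_1}\sum_{j,k\ge0}\Big[\frac1{(j+1)(k+1)(j+k+\nu)}-\frac1{(j+n_2)(k+n_2)(j+k+n_2)}\Big]\\
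&=-\frac{S_{\nu-2}^2+2\zeta_2-\psi'(\nu-1)+\psi'(n_2)}{n_1n_2}.
\end{aligned}
$$

For $s>0$ the three contributions are

$$
\Big\langle\frac{N\cdot N}{q_1^4q_2^4}\Big\rangle_\nu=\frac2{\nu n_1}+\frac2{\nu n_2}\Big(1+\frac1{1-\nu^2}\Big),
$$

$$
\begin{aligned}
\Big\langle\frac{N\cdot H}{q_1^2q_2^2}\Big\rangle_\nu={}&\frac13\Big[2\beta(\nu+1)-\beta(\nu)-\beta(\nu-1)-\frac2{\nu n_1^3}+\frac2{\nu n_1n_2^2}-\frac1{n_1n_2^3}+\frac{2(1-S_\nu)}{n_1^2n_2^2}\Big]\\
&+\frac1{\nu n_1^2n_2}-\frac4{\nu n_2^2}+\frac{S_{n_1}-S_{\nu-1}}{n_1n_2}-\frac{S_\nu-S_{-\nu}}{\nu n_1}\\
&-\frac2{\nu n_1n_2n_3}\Big[(3-2\nu)S_{n_1}+1-S_\nu+\frac2{1+\nu}+\frac{6-4S_\nu}{n_2}\Big],
\end{aligned}
$$

$$
\begin{aligned}
\langle H\cdot H\rangle_\nu={}&(\pi\cot\pi\nu-i\pi)\Big[\frac{12}{n_2^2n_3}+\frac{8(3-2\nu)}{n_1n_2^3n_3}-\frac8{n_2^3}+\frac4{n_1^3n_2^2}\Big]+\frac{4\beta(\nu)}{n_2^2}-\frac{4\beta(\nu-1)}{n_1n_2}\\
&+\frac4{n_1n_2^2n_3}\Big[3\pi\cot\pi\nu+\frac{3n_2}{n_1}+\frac2\nu+\frac{2(1-S_{\nu-1})}{n_2}\Big]\\
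&-\frac4{n_1n_2^3}\Big[2+2S_{n_1}+\frac1{n_1n_2}\Big]-\frac{16S_{n_2}}{n_1n_2n_3^2}+\nu\,\Omega+O(\nu^2).
\end{aligned}
$$

Here $\Omega$ is what remains of the far–far triangles after the pinching poles have been extracted. With $d\mu=\pi^3e^{i\pi w}\,dw/(2\pi i\sin^3\pi w)$,

$$
\begin{aligned}
\Omega&=\int_{\mathrm{Re}\,w=-\frac12}d\mu\,\frac{2(1-S_w)}{w+2}+\frac23\int_{\mathrm{Re}\,w=\frac32}d\mu\,\Big[3-w-\frac{(w-1)(3-2S_{w-1})}{w+2}\Big]\\
&=-\frac{33}2\zeta_4+\frac{79}9\zeta_2+\frac7{18}+i\pi(6\zeta_3-4).
\end{aligned}
$$

Adding the three contributions, with the mixed one counted twice, the poles in $\nu$ cancel and

$$
I_0\big|_{x=0}=8\zeta_3-\frac23-2i\pi,\qquad
I_1\big|_{x=0}=\frac{95}6\zeta_4-\frac{29}3\zeta_3-\frac{17}3\zeta_2-\frac{23}{18}+i\pi(10-6\zeta_3).\tag{12}
$$

## 3. Results

The four-loop terms of the finite remainder are

$$
\boxed{\;f^{(4)}_{++++}\supset n_f^2n_f^{V_2}C_F\Big[\frac19\mathcal C''(0)+\frac23\mathcal B_s\Big]
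+n_f(n_f^V)^2\Big(\frac43C_F-\frac12C_A\Big)(\mathcal B_t+\mathcal B_u)\;}\tag{13}
$$

where $\mathcal B_s=I_1+(l_s-\frac53)I_0$ and $l_s=\ln[(-s-i0)/\mu^2]$. The functions $\mathcal B_t$ and $\mathcal B_u$ follow from $s\leftrightarrow t$ and $s\leftrightarrow u$.

All ingredients are built from five harmonic polylogarithms $F_i(t,s)$. With $\ell=l_t-l_s$ and $x=-t/s$, continued from $x<0$, they are

$$
\begin{gathered}
F_1=\ell,\qquad F_2=\tfrac12(\ell^2+\pi^2),\qquad F_3=\tfrac13\ell(\ell^2+\pi^2),\\
F_4=\mathrm{Li}_3(x)-\zeta_3-\ell\,[\mathrm{Li}_2(x)-\zeta_2]-F_2\ln\bar x,\qquad F_5=-\int_0^x\frac{dx'}{1-x'}\,F_4(x').
\end{gathered}
$$

For $t>0>s$, the values of $-\mathrm{Im}\,F_i/\pi$ are $1$, $\ln x$, $\ln^2x$, $\mathrm{Li}_2(\bar x)$ and $\mathrm{Li}_3(\bar x)-\zeta_3$. Equations (4), (11) and (12) therefore give

$$
\mathcal C''(0)=-2\sum_{\rm cyc}\Big\{\frac{s(l_s-\frac{14}3)^2+t(l_t-\frac{14}3)^2}{s+t}+\frac52+\frac{2st}{u^2}\Big[F_4+F_3+\big(l_s-\tfrac{11}3\big)F_2\Big](t,s)\Big\},\tag{14}
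$$

$$
I_0=\frac{2x(1+3x)}{3\bar x^2}F_2(t,s)+\frac{8x^2}{3\bar x}F_1(t,s)-\frac{x\bar x}3F_2(t,u)+4\zeta_3+\frac13+\{t\leftrightarrow u\},\tag{15}
$$

$$
I_1=-\frac12\Big[c_0+\sum_{i=1}^5c_iF_i(t,s)+d_2F_2(t,u)+d_4F_4(t,u)\Big]+\{t\leftrightarrow u\}.\tag{16}
$$

The coefficients are

$$
\begin{aligned}
c_5&=-\frac{4(5-2x)}{x^2},\qquad c_4=-\hat c-\frac{20}x+\frac{4-8x}3,\qquad
\hat c=\frac1{x^2}+\frac{3+21x^2-10x^3+2x^4}{3\bar x^2},\\
c_3&=-\frac{x^2(13-2x+2x^2)}{6\bar x^2},\qquad c_2=\frac{125}{18\bar x^2}-\frac{67}{9\bar x}+\frac1x+11+\frac{2x}3,\\
c_1&=\frac{203}{18\bar x}-\frac{142+109x}9+\zeta_2\Big(\frac2{x^2}-\frac1{\bar x^2}-\frac{11-14x+2x^2}3\Big),\\
c_0&=\frac23\zeta_4+\zeta_3\Big(\frac{40-2x^2}3-\frac2{x^2}\Big)+\zeta_2\Big(\frac{70}{3x}-\frac{38}3\Big)+\frac{53}9,\\
d_4&=-\bar x^2\Big(\frac23+\frac{1+2x}{x^2}\Big),\qquad d_2=\frac14-\frac1{2x\bar x}-\frac{x\bar x}{18}.
\end{aligned}\tag{17}
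$$

The one-chain term is explicit at every order. Integrating Eq. (4) over $\beta$ and then $\alpha$, with $Z=st/u$, gives

$$
\begin{aligned}
\mathcal P(s,t)={}&\frac{s(-s)^{-\nu}+t(-t)^{-\nu}}{(1-\nu)^2(s+t)}\\
&+\frac{st}{(1-\nu)u^2}\sum_{X=-s,-t}\Big[(X^{-\nu}-Z^{-\nu})\ln\Big(1-\frac XZ\Big)-X^{-\nu}\sum_{k\ge1}\nu^k\,\mathrm{Li}_{k+1}\Big(\frac XZ\Big)\Big].
\end{aligned}\tag{18}
$$

This holds for $s,t<0$, where the imaginary parts cancel inside each bracket, and elsewhere by continuation.

For light-by-light scattering in QCD, the two-chain graphs carry the charge factor $(\sum Q_f^2)^2$. The leading-$n_f$ term proportional to $\sum Q_f^4$ therefore comes from one chain alone. Relative to the one-loop amplitude, it equals

$$
\Big(\frac{\alpha_s}{2\pi}\Big)^{L-1}\frac{C_F}2\Big(\frac{n_f}3\Big)^{L-2}(-\partial_\nu)^{L-2}\mathcal C\Big|_{\nu=0}\tag{19}
$$

for every $L\ge2$. It involves only classical polylogarithms of weight at most $L-1$. In massless QED with $N_f$ flavours, the complete leading-$N_f$ four-loop correction, in the same normalization, is

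$$
\Big(\frac\alpha{2\pi}\Big)^3N_f^2\Big[\frac29\mathcal C''(0)+\frac43(\mathcal B_s+\mathcal B_t+\mathcal B_u)\Big].
$$

No two- or three-loop result enters the derivation, so the known amplitudes provide analytic checks.

- At two loops, $\mathcal C(0)=-6$ agrees with Refs. [2,5].
- At three loops and $\mu^2=s$, we find $-\frac13\mathcal C'(0)+I_0+2i\pi=\Delta_7(x)+\Delta_7(\bar x)$, with $\Delta_7$ from Ref. [4]. The term $2i\pi$ converts to the IR subtraction of Ref. [3].
- The crossed versions of Eq. (15) reproduce $\Delta_4$ and $\Delta_6$.
- The quantity $-\mathcal C'(0)/12$ equals the coefficient $f^{(3,3)}_{++++}$ of Ref. [6].

There are also checks at four loops. All logarithms of $x$ that multiply $x^{-2}$, $x^{-1}$ and $x^0$ cancel in Eq. (16) as $x\to0$, which no choice of $c_0$ could enforce. In addition, $c_0$ is real, so the cut alone predicts $\mathrm{Im}\,I_1|_{x=0}=\pi(10-6\zeta_3)$. This agrees with the separate calculation in Eq. (12).

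## 4. Outlook

Among the four-loop all-plus diagrams with three quark loops, only the structure $n_f^2n_f^{V_2}C_A$ remains unknown. It has soft divergences, so it requires a non-abelian background and an IR regulator. From five loops on, bubbles can sit on both chains at once. Equation (7) covers these terms, but we have not evaluated them as polylogarithms, because the reduction (9) requires $\nu'=0$. Finally, Eq. (2) holds for any number of waves, which makes all-plus amplitudes with more photons a natural next application.
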